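\documentclass[10pt]{amsart}

\usepackage{amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ar}{ar}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\coker}{coker}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}

\begin{document}

\title[Extensions realizing outer datum]{Extensions realizing outer datum: nonabelian kernels and third cohomology}
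\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the cohomological classification of extensions of universal algebras from abelian kernels in varieties with a weak-difference term to arbitrary kernels in varieties with a Taylor term. Every such extension has a canonical center, consisting of abelian groups of permutations of the blocks of its kernel. A class in third cohomology decides whether a prescribed kernel and outer action can be realized in a given variety, and second cohomology acts simply transitively on the equivalence classes of realizations. The hypotheses are exact. All centers in a variety are abelian if and only if it has a Taylor term, the centers of abelian kernels all act regularly if and only if it has a weak-difference term, and all centers act freely if and only if it has a difference term.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

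All algebras are nonempty and have a fixed finitary signature $\tau$.

\begin{definition}
An \emph{extension} of $Q$ is a surjective homomorphism $\pi:A\to Q$. A map between extensions is \emph{over} $Q$ if it commutes with the projections to $Q$. Two extensions $A$ and $B$ of $Q$ are \emph{isotopic} if, for some extension $X\to Q$, the pullbacks $X\times_Q A$ and $X\times_Q B$ are isomorphic over $X$.
\end{definition}

Isotopy expresses that two extensions have the same kernel and outer action, and it does so without a distinguished congruence class. Two group extensions are isotopic exactly when they induce isomorphic abstract kernels $Q\to\Out K$ (Example~\ref{ex:groups}). Two extensions with abelian kernels in a variety with a weak-difference term are isotopic exactly when they have isomorphic affine datum (Proposition~\ref{prop:invariant}). This suggests the following form of the extension problem.

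\begin{problem}\label{prob}
Given an extension $A\to Q$ and a variety $\cU$, not assumed to contain $A$, decide whether some extension in $\cU$ is isotopic to $A$, and classify those which are.
\end{problem}

For groups the answer is the theorem of Eilenberg and Mac Lane \cite{EM}: there is an obstruction in $H^3(Q,Z(K))$, and when it vanishes $H^2(Q,Z(K))$ acts simply transitively on the solutions. For general algebras, Wires \cite[Thms 3.19, 3.29]{W1} classifies the extensions in $\cU$ realizing affine datum by a group $H^2_{\cU}$, and shows that this accounts for all abelian kernels in varieties with a weak-difference term. Earlier treatments of abelian kernels are due to Beck \cite{Beck} and, in congruence modular varieties, to Rowan \cite{Rowan}.

Nonabelian kernels and higher cohomology are proposed as further goals in \cite{W1,W2}, and \cite{W2} parametrizes nonabelian extensions of modules with multilinear operations. Versions of the Eilenberg--Mac Lane theorem are known for certain varieties of groups with operators (Orzech \cite{Orzech}) and in categorical settings (Bourn \cite{Bourn1}; Cigoli, Mantovani, Metere and Vitale \cite{CMMV}). The broadest earlier result we know for a class of varieties is Bourn's simply transitive action in exact Mal'cev categories with centralizers \cite{Bourn2}, which covers the congruence permutable varieties.

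We solve Problem~\ref{prob} for every extension in a variety with a Taylor term, that is, in any variety satisfying a nontrivial idempotent Mal'cev condition. In fact, a Taylor polynomial on each block of the kernel suffices, and $\cU$ is arbitrary. The difficulty at this level of generality lies in choosing the coefficients, since modules over $Q$ in $\cU$ no longer suffice. The results are as follows.
\begin{itemize}

\item Every extension has a center $\cZ(A)$, which is abelian under the Taylor hypothesis (Proposition~\ref{prop:abelian}). The extensions isotopic to $A$ are those obtained by twisting its operations by the center (Theorem~\ref{thm:isotopy}).

\item With a difference term, the center and the isotopy class are computed from the commutator (Propositions~\ref{prop:diff} and~\ref{prop:invariant}).

\item The main theorem (Theorem~\ref{thm:main}): the isotopy class of $A$ meets $\cU$ if and only if $A$ satisfies the identities of $\cU$ up to the center and an obstruction in $H^3_{\cU}$ vanishes. In that case $H^2_{\cU}$ acts simply transitively on the equivalence classes of solutions. The classification in \cite{W1} is the case in which the coefficients act regularly on the blocks (Remark~\ref{rem:affine}).

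\item For module coefficients, $H^2_{\cU}$ and $H^3_{\cU}$ are cotriple cohomology groups, and every class in $H^3_{\cU}$ is an obstruction (Proposition~\ref{prop:BB}).

\item Taylor terms, weak-difference terms and difference terms are each characterized by a property of centers (Theorem~\ref{thm:sharp}).

\item A finitely generated variety with a weak-difference term can contain nonisomorphic isotopic extensions of $Q$ and yet no nonzero module over $Q$ (Example~\ref{ex:nomodule}).

\end{itemize}

Several ideas are borrowed. For one-element $Q$, isotopy and its relation to the center were studied by Smith \cite{Smith} in Mal'cev varieties and by Gumm and Herrmann \cite{GH} in modular varieties. Comparing objects after pullback along a cover is the viewpoint of Giraud \cite{Giraud}. The commutativity argument in Proposition~\ref{prop:abelian} adapts Taylor's argument for group objects \cite{Taylor}. Coefficient groups which vary with the term resemble the natural systems of Baues and Wirsching \cite{BW}. Theorem~\ref{thm:sharp} may be compared with Kearnes's characterizations of difference and weak-difference terms by properties of the commutator \cite{Krel}.

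Background on the term-condition commutator can be found in Kearnes and Kiss \cite{KK}, and on weak-difference terms in Willard \cite{Willard}.

\section{Varieties with a Taylor term}\label{sec:2}

Fix an extension $\pi:A\to Q$ with kernel $\alpha$. Write $A_q=\pi^{-1}(q)$ and $A_{\vec q}=A_{q_1}\times\cdots\times A_{q_n}$. We use the following standard notions.
\begin{itemize}

\item $C(\beta,\gamma;\delta)$ means that $t(\vec a,\vec c)\mathrel{\delta}t(\vec a,\vec c\,')$ implies $t(\vec b,\vec c)\mathrel{\delta}t(\vec b,\vec c\,')$, for all terms $t$ and all $\vec a\mathrel{\beta}\vec b$, $\vec c\mathrel{\gamma}\vec c\,'$. The least such $\delta$ is $[\beta,\gamma]$, and $(0:\alpha)$ is the largest $\beta$ with $C(\beta,\alpha;0)$.

\item $A(\beta)$ is $\beta$ regarded as a subalgebra of $A^2$. Its congruence $\Delta_{\beta\gamma}$ is generated by the pairs $((u,u),(v,v))$ with $u\mathrel{\gamma}v$.

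\item A system of \emph{Taylor identities} for an $n$-ary operation $p$, $n\geq1$, has for each $i\le n$ an identity $p(\vec u)\approx p(\vec v)$ with $\vec u,\vec v\in\{x,y\}^n$, $u_i=x$ and $v_i=y$. A \emph{Taylor term} is an idempotent term satisfying such a system.

\item A \emph{weak-difference term} for a variety is a term $d(x,y,z)$ which is a Mal'cev operation on every block of every abelian congruence in the variety. It is a \emph{difference term} if also $d(x,x,y)\approx y$.

\end{itemize}

\begin{definition}
A \emph{translation system} on $A$ is a family $G$ of groups $G_q\le\Sym A_q$, $q\in Q$, with the following property: for all $f\in\tau$, $\vec q\in Q^{\ar f}$ and $g_i\in G_{q_i}$, there is $h\in G_{f(\vec q)}$ such that
\begin{equation}\label{eq:star}
f(g_1a_1,\dots,g_na_n)=h\,f(a_1,\dots,a_n)\qquad\text{for all }\vec a\in A_{\vec q}.
\end{equation}
The system is \emph{abelian}, \emph{free} or \emph{regular} if every permutation group $G_q$ is abelian, acts freely or acts regularly, respectively.
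\end{definition}

By induction, the same property holds for every term in place of $f$. The element $h$ need not be unique.

\begin{lemma}\label{lem:center}
\leavevmode
\begin{enumerate}
\item There is a largest translation system $\cZ(A)$. It contains every family of subsets $S_q\subseteq\Sym A_q$ which contain the identity and have property \eqref{eq:star}.
\item The orbits of a translation system are the classes of a congruence $\rho\le\alpha\wedge(0:\alpha)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $\cZ_q$ be the group generated by the sets $S_q$ from all such families. Fix $f$ and $\vec q$. The tuples $(\vec g,h)$ satisfying \eqref{eq:star} form a group. Hence the $\vec g\in\prod_i\cZ_{q_i}$ which admit some $h\in\cZ_{f(\vec q)}$ form a subgroup. It contains the generators $(1,\dots,g,\dots,1)$ with $g\in S_{q_i}$, so it is the whole product.

(2) The orbit relation $\rho\le\alpha$ is a congruence by \eqref{eq:star}. If $b_i=g_ia_i$ and $\vec c\mathrel{\alpha}\vec c\,'$, then a single $h$ satisfies both $t(\vec b,\vec c)=h\,t(\vec a,\vec c)$ and $t(\vec b,\vec c\,')=h\,t(\vec a,\vec c\,')$. This gives $C(\rho,\alpha;0)$.
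\end{proof}

We call $\cZ=\cZ(A)$ the \emph{center} of the extension.

\begin{definition}
The extension has a \emph{Taylor kernel} if for each $q\in Q$ there is a polynomial $p$ of $A$ such that $p$ satisfies a system of Taylor identities on $A_q$, and $a\mapsto p(a,\dots,a)$ maps $A_q$ bijectively onto a block of $\alpha$.
\end{definition}

Every extension in a variety with a Taylor term has a Taylor kernel.

\begin{proposition}\label{prop:abelian}
If $A\to Q$ has a Taylor kernel, then $\cZ(A)$ is abelian.
\end{proposition}
\begin{proof}
Take $p$ for the block $A_q$, and let $e:A_q\to A_r$ be the bijection $e(a)=p(a,\dots,a)$. Apply \eqref{eq:star} to a term defining $p$, using the identity permutation at the parameters. For each $\vec g\in\cZ_q^n$ this gives $P(\vec g)\in\cZ_r$ with
\[
p(g_1a_1,\dots,g_na_n)=P(\vec g)\,p(\vec a)\qquad(\vec a\in A_q^n).
\]
Since $p(A_q^n)=A_r$, the element $P(\vec g)$ is unique, so $P:\cZ_q^n\to\cZ_r$ is a group homomorphism. From $P(\vec g)e(a)=p(g_1a,\dots,g_na)$ we see that $P$ satisfies the Taylor identities of $p$ and that $P(g,\dots,g)=ege^{-1}$.

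Let $P_i$ be the restriction of $P$ to the $i$-th factor, and $N_i$ its image. Then $N_i$ and $N_j$ commute for $i\neq j$. The $i$-th Taylor identity at $x=g$, $y=1$ reads
\[
\prod_{j\in I}P_j(g)=\prod_{j\in J}P_j(g),\qquad i\in I\setminus J.
\]
Thus $N_i$ lies in the group generated by the $N_j$ with $j\ne i$, and that group centralizes $N_i$. So each $N_i$ is abelian, and therefore so is the image of $P$. This image contains $e\cZ_qe^{-1}$.
\end{proof}

Let $G$ be a translation system, and let $T$ assign an element $T_f(\vec q)\in G_{f(\vec q)}$ to each $f\in\tau$ and $\vec q\in Q^{\ar f}$. The \emph{$G$-twist} $A_T$ is the extension of $Q$ on the set $A$ with operations
\[
f^{A_T}(\vec a):=T_f(\vec q)\,f^A(\vec a)\qquad(\vec a\in A_{\vec q}).
\]

\begin{theorem}\label{thm:isotopy}
An extension $B\to Q$ is isotopic to $A$ if and only if it is isomorphic over $Q$ to a $\cZ(A)$-twist $A_T$. Every such twist has $\cZ(A_T)=\cZ(A)$.
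\end{theorem}
\begin{proof}
An isomorphism $X\times_QB\to X\times_QA$ over $X$ amounts to bijections $\phi_x:B_q\to A_q$, for $x\in X_q$, such that
\begin{equation}\label{eq:isotopy}
f^A(\phi_{x_1}b_1,\dots,\phi_{x_n}b_n)=\phi_{f(\vec x)}f^B(\vec b).
\end{equation}
Given these, put $S_q=\{\phi_x\phi_y^{-1}:x,y\in X_q\}$. Two uses of \eqref{eq:isotopy} give
\[
f^A(\phi_{x_1}\phi_{y_1}^{-1}a_1,\dots,\phi_{x_n}\phi_{y_n}^{-1}a_n)=\phi_{f(\vec x)}\phi_{f(\vec y)}^{-1}f^A(\vec a),
\]
so $S_q\subseteq\cZ_q$ by Lemma~\ref{lem:center}. Choose a set-theoretic section $l:Q\to X$ and put $T_f(\vec q)=\phi_{l(f(\vec q))}\phi_{f(l(\vec q))}^{-1}$. By \eqref{eq:isotopy}, the union of the maps $\phi_{l(q)}$ is an isomorphism $B\to A_T$.

Conversely, given $T$, let $X$ be the disjoint union of the groups $\cZ_q$. Define $f^X(\vec g)=h\,T_f(\vec q)^{-1}$, where $h$ is chosen as in \eqref{eq:star}. Then the maps $\phi_g=g$ satisfy \eqref{eq:isotopy} for $B=A_T$.

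Finally, if $h$ satisfies \eqref{eq:star} in $A$, then $T_f(\vec q)hT_f(\vec q)^{-1}$ does so in $A_T$. Hence $\cZ(A)\subseteq\cZ(A_T)$. In particular $A$ is a $\cZ(A_T)$-twist of $A_T$, which gives the reverse inclusion.
\end{proof}

We next express the center through the commutator. The calculation with $\Delta$ is the familiar one; compare \cite[Lem 2.1]{W1}.

\begin{proposition}\label{prop:diff}
Suppose that $A$ lies in a variety with a difference term $d$, or that $\alpha$ is abelian and $A$ lies in a variety with a weak-difference term $d$. Put $\zeta=\alpha\wedge(0:\alpha)$. Then $\cZ_q$ consists of the maps
\[
c\mapsto d(a,b,c)\qquad(a,b\in A_q,\ a\mathrel{\zeta}b),
\]
and the graphs of these maps are the $\Delta_{\zeta\alpha}$-classes over $q$. The center is free, and its orbits are the $\zeta$-classes. In particular, it is regular if $\alpha$ is abelian.
\end{proposition}
\begin{proof}
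In both cases $\zeta$ is abelian, $d(a,b,b)=a$ for $a\mathrel{\zeta}b$, and $d(b,b,c)=c$ for $b\mathrel{\alpha}c$. Also $C(\alpha,\zeta;0)$ holds. In the second case this is because $\zeta=\alpha$. In the first it is because the commutator is symmetric in varieties with a difference term \cite[Lem 2.2]{Kdiff}. Consequently the diagonal of $A(\zeta)$ is a union of classes of $\Delta=\Delta_{\zeta\alpha}$.

For $a\mathrel{\zeta}b\mathrel{\alpha}c$ we have
\[
(b,a)=d\big((b,a),(b,b),(b,b)\big)\mathrel{\Delta}d\big((b,a),(b,b),(c,c)\big)=(c,d(a,b,c)).
\]
If $(c,u)\mathrel{\Delta}(c,v)$, then
\[
(u,u)=d\big((c,u),(c,u),(u,u)\big)\mathrel{\Delta}d\big((c,v),(c,u),(u,u)\big)=(u,v),
\]
so $u=v$. Each $\Delta$-class lies in a single $A_q^2$. Hence the class of $(b,a)$ is the graph of the map $c\mapsto d(a,b,c)$ on $A_q$. Exchanging coordinates permutes the $\Delta$-classes, so this map is a permutation. These permutations include the identity, and they satisfy \eqref{eq:star} because $\Delta$ is a congruence. They therefore belong to $\cZ$.

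Conversely, let $g\in\cZ_q$. By Lemma~\ref{lem:center}(2), $ga\mathrel{\zeta}a$ for all $a\in A_q$. Take $h\in\cZ_q$ with $d(ga,b,c)=h\,d(a,b,c)$ on $A_q^3$. Putting $a=b=c$ shows $h=g$. Putting $a=b$ then shows
\begin{equation}\label{eq:transl}
gc=d(ga,a,c)\qquad(a,c\in A_q).
\end{equation}
So $g$ has the stated form, and $g=\id$ if it has a fixed point. The map belonging to $(b,a)$ sends $b$ to $a$, so the orbits are the $\zeta$-classes.
\end{proof}

Under the same hypotheses, isotopy has a complete invariant. Let $\mathcal D(A)$ be the diagram
\[
A(\alpha)/\Delta_{\alpha\zeta}\rightrightarrows A/\zeta\to Q
\]
induced by the two projections, together with the map $A/\zeta\to A(\alpha)/\Delta_{\alpha\zeta}$ induced by the diagonal. For abelian $\alpha$ it reduces to the split extension $A(\alpha)/\Delta_{\alpha\alpha}\to Q$, which encodes the affine datum of \cite{W1}.

\begin{proposition}\label{prop:invariant}
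Two extensions $A$ and $B$ of $Q$ satisfying the hypothesis of Proposition~\ref{prop:diff} are isotopic if and only if $\mathcal D(A)$ and $\mathcal D(B)$ are isomorphic over $Q$.
\end{proposition}
\begin{proof}
The orbits $[a,b]=\{(ga,gb):g\in\cZ_{\pi(a)}\}$ are the classes of a congruence of $A(\alpha)$ by \eqref{eq:star}. This congruence contains the generators of $\Delta_{\alpha\zeta}$. By \eqref{eq:transl},
\[
(ga,gb)=d\big((ga,ga),(a,a),(a,b)\big)\mathrel{\Delta_{\alpha\zeta}}d\big((a,a),(a,a),(a,b)\big)=(a,b),
\]
so the two congruences are equal. Thus both $A(\alpha)/\Delta_{\alpha\zeta}$ and $A/\zeta$ are algebras of $\cZ$-orbits. Twisting changes neither the orbits nor the operations on them. Necessity now follows from Theorem~\ref{thm:isotopy}.

For sufficiency, take an isomorphism $\mathcal D(B)\to\mathcal D(A)$, with components $\Phi$ on orbits of pairs and $\psi$ on orbits of elements. The subalgebra $X=\{(b,a):\psi[b]=[a]\}$ of $B\times A$ is an extension of $Q$. Let $(b,a)\in X_q$. By freeness, $b'\mapsto[b,b']$ is a bijection from $B_q$ onto the set of orbits with first projection $[b]$, and likewise for $A$. So the equation $\Phi[b,b']=[a,\phi_{(b,a)}b']$ defines a bijection $\phi_{(b,a)}:B_q\to A_q$. These bijections satisfy \eqref{eq:isotopy} because $\Phi$ is a homomorphism.
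\end{proof}

\begin{example}\label{ex:groups}
Let $E\to Q$ be a group extension with kernel $K$. Each $\cZ_q$ is $Z(K)$ acting by left multiplication. The map $(a,b)\mapsto(ba^{-1},aZ(K))$ identifies $E(\alpha)/\Delta_{\alpha\zeta}$ with $K\rtimes E/Z(K)$. So $\mathcal D(E)$ carries the same information as the crossed module $K\to E/Z(K)$ with cokernel $Q$. This crossed module determines the outer action, and it is determined by it because $E/Z(K)\cong\Aut K\times_{\Out K}Q$. Hence group extensions are isotopic exactly when their abstract kernels are isomorphic.
\end{example}

\section{Deconstruction/reconstruction with outer datum}\label{sec:3}

\begin{definition}
\emph{Outer datum} is a triple $(Q,A,G)$, where $A\to Q$ is an extension and $G$ is an abelian translation system on it. A \emph{realization} is an extension $B\to Q$ together with an isomorphism $i:B\to A_T$ over $Q$ onto a $G$-twist. Two realizations $(B,i)$ and $(B',i')$ are \emph{equivalent} if there is an isomorphism $\gamma:B\to B'$ such that $i'\gamma i^{-1}$ restricts on each $A_q$ to an element of $G_q$. The self-equivalences of a realization are its \emph{stabilizing automorphisms}.
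\end{definition}

No identities are imposed on $A$. It serves only to specify each operation on each product of blocks up to a translation. We now fix outer datum and write the groups $G_q$ and their actions additively.

For an $n$-ary term $t$ and $\vec q\in Q^n$, the \emph{coefficient group} is
\[
G[t,\vec q]:=G_{t(\vec q)}\big/\{g:g\text{ fixes }t^A(A_{\vec q})\text{ pointwise}\}.
\]
An element $g\in G[t,\vec q]$ determines, and is determined by, the function $\vec a\mapsto g+t^A(\vec a)$ on $A_{\vec q}$. For a variable we have $G[x_i,\vec q]=G_{q_i}$. A composite term $w=t(u_1,\dots,u_k)$ gives two homomorphisms
\[
\res:G[t,\vec u(\vec q)]\to G[w,\vec q],\qquad t_*:\prod_jG[u_j,\vec q]\to G[w,\vec q].
\]
The first is the natural quotient map. The second is characterized by
\[
t^A\big(g_1+u_1^A(\vec a),\dots,g_k+u_k^A(\vec a)\big)=t_*(\vec g)+w^A(\vec a)\qquad(\vec a\in A_{\vec q}).
\]
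It exists and is additive, since $t_*(\vec g)$ is the class of any $h$ which \eqref{eq:star} provides for $t$ and representatives of the $g_j$. Put
\[
C^1=\prod_{q\in Q}G_q,\qquad C^2=\prod_{f\in\tau}\ \prod_{\vec q\in Q^{\ar f}}G[f,\vec q].
\]
The distinct $G$-twists of $A$ correspond bijectively to the elements of $C^2$. Define the homomorphism $\partial:C^1\to C^2$ by
\[
(\partial\lambda)_f(\vec q)=f_*\big(\lambda(q_1),\dots,\lambda(q_n)\big)-\lambda(f(\vec q)).
\]
For $T\in C^2$, define $t^{\partial,T}(\vec q)\in G[t,\vec q]$ recursively by $x_i^{\partial,T}=0$ and
\[
f(u_1,\dots,u_k)^{\partial,T}(\vec q)=f_*\big(u_1^{\partial,T}(\vec q),\dots,u_k^{\partial,T}(\vec q)\big)+\res T_f(\vec u(\vec q)).
\]
This expression is additive in $T$.

\begin{lemma}\label{lem:twist}
Let $T,T'\in C^2$ and $\lambda\in C^1$.
\begin{enumerate}
\item $t^{A_T}(\vec a)=t^{\partial,T}(\vec q)+t^A(\vec a)$ for every term $t$ and $\vec a\in A_{\vec q}$.
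\item $(Q,A_T,G)$ is outer datum with the same groups $G[t,\vec q]$ and maps $\res$, $t_*$ as $(Q,A,G)$.
\item The permutation $\gamma_\lambda(a)=\lambda(\pi(a))+a$ is an isomorphism $A_T\to A_{T'}$ if and only if $T-T'=\partial\lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) This follows by induction on $t$ from the equation characterizing $f_*$.

(2) Since $G_q$ is abelian, a subset of $A_q$ has the same pointwise stabilizer as each of its translates. For the same reason, (1) shows that an element $h$ satisfying \eqref{eq:star} for $t^A$ also satisfies it for $t^{A_T}$.

(3) Compare
\begin{align*}
\gamma_\lambda(f^{A_T}(\vec a))&=\lambda(f(\vec q))+T_f(\vec q)+f^A(\vec a),\\
f^{A_{T'}}(\gamma_\lambda(\vec a))&=T'_f(\vec q)+f_*(\lambda(\vec q))+f^A(\vec a).\qedhere
\end{align*}
\end{proof}

\begin{definition}
The datum \emph{satisfies} an $n$-ary identity $s\approx t$ if $Q$ does and, for each $\vec q\in Q^n$, there is $\omega_A(s,t;\vec q)\in G[t,\vec q]$ with
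\[
s^A(\vec a)=\omega_A(s,t;\vec q)+t^A(\vec a)\qquad(\vec a\in A_{\vec q}).
\]
A variety $\cU$ \emph{contains} the datum if the datum satisfies every identity in $\Id\cU$.
\end{definition}

When it exists, $\omega_A(s,t;\vec q)$ is unique and $G[s,\vec q]=G[t,\vec q]$. By Lemma~\ref{lem:twist}(1), twisting does not change the set of identities satisfied by the datum. The cocycle conditions in dimension three correspond to the rules of equational deduction.

\begin{definition}
Let $\cU$ contain the datum. A \emph{3-cocycle} assigns an element $\omega(s,t;\vec q)\in G[t,\vec q]$ to each $n$-ary identity $s\approx t$ of $\cU$ and each $\vec q\in Q^n$, so that
\begin{enumerate}
\item[(Z1)] $\omega(r,t;\vec q)=\omega(r,s;\vec q)+\omega(s,t;\vec q)$ for $r\approx s$ and $s\approx t$ in $\Id\cU$;
\item[(Z2)] $\omega(f(\vec s),f(\vec t\,);\vec q)=f_*\big(\omega(s_1,t_1;\vec q),\dots,\omega(s_k,t_k;\vec q)\big)$ for $f\in\tau$ and $s_j\approx t_j$ in $\Id\cU$;
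\item[(Z3)] $\omega(s(\vec u),t(\vec u);\vec q)=\res\omega(s,t;\vec u(\vec q))$ for $s\approx t$ in $\Id\cU$ and any terms $\vec u$.
\end{enumerate}
The 3-cocycles form an abelian group $Z^3_{\cU}$. For $T\in C^2$, put
\[
(\partial T)(s,t;\vec q)=s^{\partial,T}(\vec q)-t^{\partial,T}(\vec q).
\]
\end{definition}

\begin{lemma}\label{lem:cocycle}
The identities satisfied by the datum form an equational theory. If $\cU$ contains the datum, then $\omega_A$ and each $\partial T$ lie in $Z^3_{\cU}$, and
\[
\omega_{A_T}=\omega_A+\partial T,\qquad\partial\partial\lambda=0.
\]
\end{lemma}
\begin{proof}
Reflexivity and symmetry are clear. For identities satisfied by the datum, we have on $A_{\vec q}$
\begin{align*}
r^A&=\omega_A(r,s;\vec q)+\omega_A(s,t;\vec q)+t^A,\\
f(\vec s)^A&=f_*\big(\omega_A(s_1,t_1;\vec q),\dots,\omega_A(s_k,t_k;\vec q)\big)+f(\vec t\,)^A,\\
s(\vec u)^A&=\res\omega_A(s,t;\vec u(\vec q))+t(\vec u)^A.
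\end{align*}
This proves closure under deduction and, by uniqueness, (Z1)--(Z3) for $\omega_A$. Lemma~\ref{lem:twist}(1) gives $\omega_{A_T}=\omega_A+\partial T$. So $\partial T$ is a difference of 3-cocycles, by Lemma~\ref{lem:twist}(2). Finally, $\gamma_\lambda:A_{\partial\lambda}\to A$ is an isomorphism commuting with $G$. Hence $\omega_{A_{\partial\lambda}}=\omega_A$, that is, $\partial\partial\lambda=0$.
\end{proof}

\begin{definition}
Put $Z^1(Q,A,G)=\ker(\partial:C^1\to C^2)$. If $\cU$ contains the datum, put
\[
H^2_{\cU}(Q,A,G)=\ker(\partial:C^2\to Z^3_{\cU})/\partial C^1,\qquad H^3_{\cU}(Q,A,G)=Z^3_{\cU}/\partial C^2.
\]
The \emph{obstruction} of the datum is the class $[\omega_A]\in H^3_{\cU}(Q,A,G)$.
\end{definition}

By Lemma~\ref{lem:cocycle}, the obstruction is unchanged when $A$ is replaced by a twist.

\begin{theorem}\label{thm:datum}
Let $(Q,A,G)$ be outer datum and $\cU$ any variety.
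\begin{enumerate}
\item The datum has a realization in $\cU$ if and only if $\cU$ contains the datum and $[\omega_A]=0$.
\item In that case, $[S]+[A_T]:=[A_{S+T}]$ is a simply transitive action of $H^2_{\cU}(Q,A,G)$ on the equivalence classes of realizations in $\cU$.
\item The stabilizing automorphisms of any realization form a group isomorphic to $Z^1(Q,A,G)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Every realization is equivalent to some $(A_T,\id)$. We have $A_T\in\cU$ if and only if $\cU$ contains the datum and $\omega_{A_T}=0$. By Lemma~\ref{lem:cocycle}, the last condition is $\partial T=-\omega_A$. This proves (1), and shows that the solutions $T$ form a coset of $\ker(\partial:C^2\to Z^3_{\cU})$. By Lemma~\ref{lem:twist}(3), $A_T$ and $A_{T'}$ are equivalent exactly when $T-T'\in\partial C^1$, which proves (2). The same lemma with $T=T'$ gives (3).
\end{proof}

For a Taylor kernel, Section~\ref{sec:2} provides the canonical choice $G=\cZ(A)$. With this choice we can also describe the isomorphism classes.

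Let $\Gamma$ be the set of permutations $\sigma$ of $A$ over $Q$ which are isomorphisms from $A$ onto some $\cZ$-twist $A_S$. Such a $\sigma$ conjugates $\cZ(A)$ onto $\cZ(A_S)=\cZ(A)$. It therefore transports each twist $A_T$ to the twist $A_{S+\sigma T\sigma^{-1}}$, and every twist arises as such an image. Hence $\Gamma$ is a group acting on the set of twists, and $\{\gamma_\lambda:\lambda\in C^1\}$ is a normal subgroup. Write $\Out_QA$ for the quotient, and $\Aut_QB$ for the group of automorphisms of $B$ over $Q$.

\begin{theorem}\label{thm:main}
Let $A\to Q$ be an extension with a Taylor kernel; for instance, any extension in a variety with a Taylor term. Let $\cU$ be any variety and $\cZ=\cZ(A)$.
\begin{enumerate}
\item $(Q,A,\cZ)$ is outer datum, and the extensions realizing it are exactly those isotopic to $A$.
\item Some extension in $\cU$ is isotopic to $A$ if and only if $\cU$ contains the datum and the obstruction in $H^3_{\cU}(Q,A,\cZ)$ vanishes.
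\item In that case, $H^2_{\cU}(Q,A,\cZ)$ acts simply transitively on the set $\mathcal E$ of equivalence classes of realizations in $\cU$.
\item The orbits of $\Out_QA$ on $\mathcal E$ correspond bijectively to the isomorphism classes over $Q$ of extensions in $\cU$ isotopic to $A$. For each $[B]\in\mathcal E$ there is an exact sequence
\[
0\to Z^1(Q,A,\cZ)\to\Aut_QB\to\Out_QA\to H^2_{\cU}(Q,A,\cZ),
\]
whose last arrow is the map of sets $\sigma\mapsto\sigma[B]-[B]$.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (1) is Proposition~\ref{prop:abelian} together with Theorem~\ref{thm:isotopy}. Parts (2) and (3) then follow from Theorem~\ref{thm:datum}.

For (4), let $\sigma:A_T\to A_{T'}$ be any isomorphism over $Q$. Both twists have center $\cZ$, so $\sigma$ normalizes $\cZ$. It therefore transports $A$, which is a twist of $A_T$, to a twist of $A_{T'}$. Thus $\sigma\in\Gamma$. So the isomorphism classes in question are the $\Gamma$-orbits of twists in $\cU$, while $\mathcal E$ is the set of their $C^1$-orbits. This proves the first assertion.

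For $B=A_T$, it follows that $\Aut_QB$ is the stabilizer of $B$ in $\Gamma$. Its intersection with $C^1$ is $Z^1(Q,A,\cZ)$, and its image in $\Out_QA$ is the stabilizer of $[B]$. This is the exactness claimed.
\end{proof}

The sequence in (4) is of the type found by Wells \cite{Wells} for groups and by Wires \cite{W3} for affine datum.

We now consider free translation systems. A \emph{$Q$-module} \cite{Beck} is an extension $M\to Q$ whose blocks are abelian groups and whose operations $M_{\vec q}\to M_{f(\vec q)}$ are additive. If $G$ is free, the element $h$ in \eqref{eq:star} is unique, and $f^G(\vec g):=h$ makes the disjoint union of the $G_q$ a $Q$-module. In this case
\[
G[t,\vec q]=G_{t(\vec q)},\qquad\res=\id,\qquad t_*=t^G.
\]
If the datum satisfies $s\approx t$, evaluating at $\vec a$ and at $\vec g+\vec a$ gives $s^G=t^G$. So if $\cU$ contains the datum, then $G\in\cU$. The cohomology groups then depend only on the module, and we write them as $H^i_{\cU}(Q,G)$.

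\begin{remark}\label{rem:affine}
Suppose $G$ is regular. Choosing an origin in each block identifies $A$ with a twist of the module $G$, so $G$ itself is a realization. Hence $\cU$ contains the datum if and only if $G\in\cU$, and then the obstruction is zero.

This is the setting of affine datum in \cite{W1}. There the module is $A(\alpha)/\Delta_{\alpha\alpha}$, the action terms are the maps $g\mapsto f^G(0,\dots,g,\dots,0)$, and the compatible 2-cocycles are the $T$ with $\partial T=0$. Theorem~\ref{thm:datum} for regular $G$ thus gives \cite[Thms 3.29, 3.34]{W1}. By Proposition~\ref{prop:diff}, abelian kernels in varieties with a weak-difference term fall under this case of Theorem~\ref{thm:main}.
\end{remark}

The next result identifies our groups with known ones. For $Q\in\cU$, let $F_\bullet\to Q$ be the cotriple resolution: $F_0$ is $\cU$-free on the set $Q$, and $F_{n+1}$ is $\cU$-free on the set $F_n$. Let $\Der(X,M)$ be the group of homomorphisms $X\to M$ over $Q$. The \emph{cotriple cohomology} of $Q$ is $H^n(\Der(F_\bullet,M))$ \cite{Beck}. For groups and $n\ge1$ it is the usual $H^{n+1}(Q,M)$ \cite{BB}. Its general interpretation by simplicial torsors is due to Duskin \cite{Duskin}.

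\begin{proposition}\label{prop:BB}
Let $M\in\cU$ be a $Q$-module.
\begin{enumerate}
\item Every class in $H^3_{\cU}(Q,M)$ is the obstruction of some outer datum contained in $\cU$ whose translation system is free with module $M$.
\item $H^{n+1}_{\cU}(Q,M)\cong H^n(\Der(F_\bullet,M))$ for $n=1,2$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Let $\omega$ be a 3-cocycle. Choose a surjective homomorphism $F\to Q$ with $F$ free in $\cU$ on a set $Y$. Let $W$ be the term algebra on $Y$, and $p:W\to F\to Q$ the composite. If $v,w\in W$ have the same image in $F$, write $v=s(\vec y)$ and $w=t(\vec y)$ for a list $\vec y$ of distinct generators. Then $s\approx t$ holds in $\cU$, and we put $c(v,w)=\omega(s,t;p(\vec y))$. By (Z3), this does not depend on the list.

On $M\times_QW$, relate $(m,v)$ to $(m+c(v,w),w)$ for all such $v,w$. This is an equivalence relation by (Z1) and a congruence by (Z2). Let $A$ be the quotient. Addition in the first coordinate is a translation system on $A$, and it is free because $c(v,v)=0$. For $s\approx t$ in $\Id\cU$ and $a_i=[m_i,w_i]$, condition (Z3) gives
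\begin{align*}
s^A(\vec a)=[s^M(\vec m),s(\vec w)]&=[t^M(\vec m)+c(s(\vec w),t(\vec w)),\,t(\vec w)]\\
&=\omega(s,t;p(\vec w))+t^A(\vec a).
\end{align*}
So $\cU$ contains the datum and $\omega_A=\omega$.

If $Q$ is itself $\cU$-free, we may take $F=Q$. The translation system is then regular, and Remark~\ref{rem:affine} shows that $H^3_{\cU}(Q,M)=0$.

(2) For an extension $X\to Q$ in $\cU$, form $C^1(X)$, $C^2(X)$ and $Z^3(X)$ for the $X$-module $X\times_QM$. Let $C^3(X)\supseteq Z^3(X)$ be the group of all assignments $\omega$, with no conditions imposed. These groups are contravariant in $X$. For $\cU$-free $X$, the sequence
\[
0\to\Der(X,M)\to C^1(X)\to C^2(X)\to Z^3(X)\to0
\]
is exact. Exactness at $C^1(X)$ holds by definition, and exactness at $Z^3(X)$ was just proved. If $\partial T=0$, then $(X\times_QM)_T$ lies in $\cU$, so its projection to $X$ has a homomorphic section $\lambda$. This says $T=-\partial\lambda$.

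Each $C^j$ is a product of functors of the form $X\mapsto\{\text{maps }X_{\vec q}\to N\}$, with $N$ a fixed abelian group. The augmented simplicial set $F_\bullet\to Q$ has an extra degeneracy, given by the insertion of generators. So each $(F_\bullet)_{\vec q}$ is contractible. Therefore $C^j(F_\bullet)$ has cohomology $C^j(Q)$ in degree zero and none in positive degrees. An element of $C^3(Q)$ is a cocycle exactly when its pullback along the surjection $F_0\to Q$ is one, so also $H^0(Z^3(F_\bullet))=Z^3(Q)$.

Let $K$ be the kernel of $C^2(F_\bullet)\to Z^3(F_\bullet)$. The four-term sequence splits at $K$ into two short exact sequences of complexes. Their long exact sequences give
\begin{align*}
H^1(\Der(F_\bullet,M))&\cong\coker\big(C^1(Q)\to H^0(K)\big)=H^2_{\cU}(Q,M),\\
H^2(\Der(F_\bullet,M))&\cong H^1(K)\cong\coker\big(C^2(Q)\to Z^3(Q)\big)=H^3_{\cU}(Q,M).\qedhere
\end{align*}
\end{proof}

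In part (1) we do not claim that $M$ is the whole center of the datum constructed.

\begin{corollary}
Let $A$ lie in a variety with a difference term. Let $\alpha\in\Con A$ be arbitrary, and put $Q=A/\alpha$, $\zeta=\alpha\wedge(0:\alpha)$ and $M=A(\zeta)/\Delta_{\zeta\alpha}$. A variety $\cU$ contains the datum $(Q,A,\cZ(A))$ if and only if $A(\alpha)/\Delta_{\alpha\zeta}\in\cU$. In that case, the groups $H^2_{\cU}$ and $H^3_{\cU}$ of Theorem~\ref{thm:main} are the first and second cotriple cohomology groups of $Q$ with coefficients in $M$.
\end{corollary}
\begin{proof}
By Proposition~\ref{prop:diff}, the center is free with module $M$. By the proof of Proposition~\ref{prop:invariant}, $A(\alpha)/\Delta_{\alpha\zeta}$ is the algebra of orbits of pairs. It satisfies $s\approx t$ if and only if $Q$ does and, for all $\vec a,\vec b\in A_{\vec q}$, some $g$ satisfies both $s(\vec a)=g+t(\vec a)$ and $s(\vec b)=g+t(\vec b)$. By freeness $g$ is determined by $\vec a$, so this says that the datum satisfies $s\approx t$. The last assertion is Proposition~\ref{prop:BB}(2).
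\end{proof}

\begin{example}
Let $Q\to\Out K$ be an abstract kernel of groups. Choose normalized representatives $\phi_x\in\Aut K$ and $k(x,y)\in K$ such that $\phi_x\phi_y\phi_{xy}^{-1}$ is conjugation by $k(x,y)$. Give $A=K\times Q$ the multiplication
\[
(a,x)(b,y)=(a\,\phi_x(b)\,k(x,y),\,xy),
\]
the constant $(1,1)$, and the operation of right inverse. Left multiplication by $Z(K)$ is a free abelian translation system. The laws of right unit and right inverse hold exactly, and
\[
\omega_A\big(x_1(x_2x_3),(x_1x_2)x_3;\,x,y,z\big)=\phi_x(k(y,z))\,k(x,yz)\,k(xy,z)^{-1}k(x,y)^{-1}\in Z(K).
\]
So the variety of groups contains the datum, and the value of $\omega_A$ on the associative law is the 3-cocycle of \cite{EM}.
\end{example}

\section{Varieties with a Taylor term revisited}\label{sec:4}

We now prove converses to Propositions~\ref{prop:abelian} and~\ref{prop:diff}. Two published results are needed.
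\begin{itemize}

\item (Taylor \cite[Cor 5.3]{Taylor}) If $\cV$ has no Taylor term, then there is a homomorphism from the clone of idempotent terms of $\cV$ to the clone of projections.

\item (Kearnes and Szendrei \cite[Lem 2.6(5), Cor 4.5]{KS}) Let $F$ lie in a variety with a Taylor term, $\theta\in\Con F$ and $u,v\in F$. Suppose that, in the free abelian group on the set $F$, the element $u-v$ lies in the subgroup generated by the elements
\begin{equation}\label{eq:matrix}
t(\vec a,\vec c)-t(\vec a,\vec c\,')-t(\vec b,\vec c)+t(\vec b,\vec c\,')\qquad(t\text{ a term},\ \vec a\mathrel{\theta}\vec b,\ \vec c\mathrel{\theta}\vec c\,').
\end{equation}
Then $(u,v)\in[\theta,\theta]$.

\end{itemize}
We also use that a homomorphism which maps $\theta$ into $\beta$ maps $[\theta,\theta]$ into $[\beta,\beta]$. This holds because the inverse image $\delta$ of $[\beta,\beta]$ satisfies $C(\theta,\theta;\delta)$.

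In the next two proofs, $Q=F_{\cV}(x)$ is the algebra of unary terms and $o$ is its generator. Each free algebra of $\cV$ on a nonempty set is an extension of $Q$, by sending all generators to $o$. Its block over $o$ consists of the idempotent terms.

\begin{lemma}\label{lem:nontaylor}
If $\cV$ has no Taylor term, then it contains an extension with abelian kernel whose center is neither abelian nor free.
\end{lemma}
\begin{proof}
Let $F$ be free in $\cV$ on $Y=\{y_1,y_2,\dots\}$. Every substitution $\sigma:Y\to Y$ acts on each block $F_q$. Let $I_q$ be the set of maps $c:F_q\to Y$ which commute with all substitutions. Taylor's theorem provides an element of $I_o$.

If $w$ can be written in a nonempty set $Y_0$ of variables, then $c(w)\in Y_0$, as we see by applying a retraction of $Y$ onto $Y_0$. In particular, $I_q$ is empty when $q$ is the value of a nullary term.

\smallskip
\textbf{Claim}: For an $n$-ary term $t$, $\vec q\in Q^n$ and $c\in I_{t(\vec q)}$, there is a unique pair $(i,c')$ with $c'\in I_{q_i}$ such that $c(t(\vec w))=c'(w_i)$ for all $\vec w\in F_{\vec q}$.
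\smallskip

The index is forced by the equation $c(t(q_1(y_1),\dots,q_n(y_n)))=y_i$, and then $c'$ is forced as well. For existence, define $i$ by this equation and let $\vec w\in F_{\vec q}$. Write $w_i$ in a finite nonempty set $Y_i$ of variables. Form $\vec w'$ by renaming the variables of each $w_j$, $j\ne i$, into a set $Y_j$, so that $Y_1,\dots,Y_n$ are pairwise disjoint.

Collapsing each $Y_j$ to $y_j$ shows that $c(t(\vec w'))\in Y_i$. So this value is unchanged if we apply to $\vec w'$ a substitution fixing $Y_i$ pointwise. One such substitution yields $\vec w$, and another yields $(q_1(y_1),\dots,w_i,\dots,q_n(y_1))$. Hence $c(t(\vec w))$ depends only on $w_i$, and we call it $c'(w_i)$. The map $c'$ commutes with substitutions because $c$ and $t$ do. This proves the claim.

\smallskip
Let $A$ be the disjoint union of the sets $A_q=(\mathbb Z/3)^{I_q}$. For each term $t$, define
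\[
t^A(\vec a)(c):=a_i(c'),
\]
with $(i,c')$ as in the claim. By uniqueness, this assignment respects projections and composition, and it depends only on $t$ modulo $\Id\cV$. So $A\in\cV$. The operations are additive on blocks, so the kernel of $A\to Q$ is abelian.

The groups $\Sym(\mathbb Z/3)^{I_q}$, acting coordinatewise, form a translation system: take $h(c)=g_i(c')$ in \eqref{eq:star}. Since $I_o\neq\emptyset$, this system is neither abelian nor free, and it is contained in $\cZ(A)$.
\end{proof}

\begin{theorem}\label{thm:sharp}
Let $\cV$ be any variety.
\begin{enumerate}
\item $\cV$ has a Taylor term if and only if every extension in $\cV$ has an abelian center.
\item $\cV$ has a weak-difference term if and only if every extension in $\cV$ with abelian kernel has a regular center.
\item $\cV$ has a difference term if and only if every extension in $\cV$ has a free center.
\end{enumerate}
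\end{theorem}
\begin{proof}
The forward implications are Propositions~\ref{prop:abelian} and~\ref{prop:diff}. By Lemma~\ref{lem:nontaylor}, each of the three conditions on centers forces a Taylor term $p$. This finishes (1), and in the remaining two converses all centers are abelian.

\smallskip
(2) By hypothesis, each block of an abelian congruence in $\cV$ is an affine space over its center, so it carries an operation $a-b+c$. We first show that any map $\phi$ between two such blocks which preserves $p$ also preserves this operation.

Choose origins with $\phi(0)=0$. By \eqref{eq:star} and idempotence, on each of the two blocks $p(\vec u)=\sum_jp_ju_j$, where the $p_j$ are additive and $\sum_jp_j=\id$. Put $D(u,v)=\phi(u+v)-\phi(u)-\phi(v)$. Then $D(u,0)=D(0,v)=0$ and
\[
D(p(\vec u),p(\vec v))=\sum_jp_jD(u_j,v_j).
\]
Let $\vec v$ have $v$ in place $i$ and $0$ elsewhere. Let $\vec u$ be, in turn, the two sides of the $i$-th Taylor identity at $x=u$, $y=0$. The left side of the display is the same in both cases, so $p_iD(u,v)=p_iD(0,v)=0$. Summing over $i$ gives $D=0$, as required.

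Now let $F=F_{\cV}(x,y,z)$, let $\theta$ be the kernel of $F\to Q$, and put $A=F/[\theta,\theta]$. The extension $A\to Q$ has abelian kernel. Choose a term $d$ representing the element $x-y+z$ of $A_o$. Suppose $a,b,c$ lie in one block of an abelian congruence $\beta$ of some $B\in\cV$. The homomorphism $F\to B$ with $(x,y,z)\mapsto(a,b,c)$ maps $\theta$ into $\beta$, so it factors through $A$. Its restriction to $A_o$ preserves $p$, and so $d(a,b,c)=a-b+c$. Thus $d$ is a weak-difference term.

\smallskip
(3) Let $F=F_{\cV}(x,y)$ and let $\theta$ be the kernel of $\pi:F\to Q$. We shall build a module $L$, and then an extension on which freeness of the action of $L$ forces a difference term.

Let $L_q$ be the group of formal integer combinations of elements of $F_q$ with coefficient sum zero, modulo the elements \eqref{eq:matrix} supported in $F_q$. For a term $t$ and $\vec a\in F_{\vec q}$, the polynomial $u\mapsto t(a_1,\dots,u,\dots,a_n)$ sends elements of the form \eqref{eq:matrix} to elements of that form. It therefore induces a homomorphism $t_i:L_{q_i}\to L_{t(\vec q)}$, which is independent of $\vec a$ by the relations \eqref{eq:matrix}. Put $t^L(\vec m)=\sum_it_im_i$. Telescoping gives
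\begin{equation}\label{eq:tele}
t^L(a_1-b_1,\dots,a_n-b_n)=t(\vec a)-t(\vec b)\qquad(\vec a,\vec b\in F_{\vec q}).
\end{equation}
These tuples of differences generate $L_{\vec q}$. So \eqref{eq:tele} shows that $t\mapsto t^L$ respects projections, composition and $\Id\cV$. Thus $L$ is a $Q$-module in $\cV$.

Let $e=x-y\in L_o$. For $w\in F$, let $N_w\le L_{\pi(w)}$ be the subgroup generated by
\[
R_w=\{t^L(e,0,0):t\text{ a ternary term with }t^F(y,y,x)=w\},
\]
where $0\in L_o$. We claim that $f^L(N_{w_1}\times\dots\times N_{w_n})\subseteq N_{f(\vec w)}$ for $f\in\tau$. By additivity, it suffices to treat one generator $t^L(e,0,0)\in R_{w_i}$ in place $i$, with zeros elsewhere. Write $w_j=w_j(x,y)$ and put
\[
t'(z_1,z_2,z_3)=f\big(w_1(z_3,z_2),\dots,t(z_1,z_2,z_3),\dots,w_n(z_3,z_2)\big).
\]
Then $t'(y,y,x)=f(\vec w)$ and $t'^L(e,0,0)=f^L(0,\dots,t^L(e,0,0),\dots,0)$, which proves the claim.

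It follows that
\[
A=\{(w,m+N_w):w\in F,\ m\in L_{\pi(w)}\}
\]
is a quotient of $F\times_QL$, and hence an extension of $Q$ in $\cV$. Adding elements of $L_q$ in the second coordinate is a translation system on $A$. The first projection shows $e\in N_y$, so translation by $e$ fixes the points with first coordinate $y$. The center is free, so this translation is the identity on all of $A_o$. Therefore $e\in N_x$.

The set $R_x$ is already a subgroup. To see this, let $t$ and $t'$ satisfy $t(y,y,x)\approx x\approx t'(y,y,x)$. Then $t^L(e,e,0)=0$ and $t^L(0,0,m)=m$ for $m\in L_o$. The terms
\[
z_3,\qquad t(z_2,z_1,z_3),\qquad t(z_1,z_2,t'(z_1,z_2,z_3))
\]
satisfy the same identity. At $(e,0,0)$ they take the values $0$, $-t^L(e,0,0)$ and $t^L(e,0,0)+t'^L(e,0,0)$, respectively.

So $e\in R_x$: there is a term $d$ with $d(y,y,x)\approx x$ and $d^L(e,0,0)=e$. By \eqref{eq:tele}, the second equation says that $d(x,y,y)-x=0$ in $L_o$. The theorem of Kearnes and Szendrei gives $(d(x,y,y),x)\in[\theta,\theta]$. Sending $(x,y)$ to a pair $(a,b)$ in an abelian congruence of any member of $\cV$, we obtain $d(a,b,b)=a$. Thus $d$ is a difference term.
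\end{proof}

By part (3), every variety without a difference term has centers which are not free. Our last example shows that the groups $G[t,\vec q]$ cannot in general be replaced by a module in the variety, even in the presence of a weak-difference term.

\begin{example}\label{ex:nomodule}
Let $Q$ have one element, and let $\tau$ consist of a ternary symbol $t$, a binary symbol $f$ and a unary symbol $u$. Define three algebras:
\[
\begin{array}{c|c|ccc}
 &\text{universe}&t(x,y,z)&f(x,y)&u(x)\\\hline
A&\{0,1,-1\}&xyz&0&x\\
B&\{0,1,-1\}&xyz&0&-x\\
X&\mathbb Z/2&x+y+z&xy&x+1
\end{array}
\]
Let $\cU$ be the variety generated by $A$ and $X$. The operation $t$ is idempotent and totally symmetric, so it is a Taylor term. A locally finite variety with a Taylor term has a weak-difference term (see \cite[Sec 2]{Willard}), and so $\cU$ has one. The maps $\phi_x(b)=(-1)^xb$ satisfy \eqref{eq:isotopy}. Hence $X\times B\cong X\times A$ over $X$, and in particular $B\in\cU$. The algebras $A$ and $B$ are not isomorphic, since $u$ is the identity map in only one of them.

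Both $A$ and $X$ satisfy
\begin{gather*}
t(t(x,y,y),y,y)\approx t(x,y,y),\qquad f(x,y)\approx f(y,x),\\
t(x,f(x,x),f(x,x))\approx f(x,x).
\end{gather*}
In a $Q$-module in $\cU$, symmetry and idempotence give $t(x,y,z)=r(x+y+z)$ for an endomorphism $r$ with $3r=1$. The first identity gives $r^2=r$, so $r=1$ and $2=0$. The second then gives $f(x,x)=0$, and the third gives $x=0$. So every $Q$-module in $\cU$ is zero, and no cohomology with such coefficients separates $A$ from $B$.

Theorem~\ref{thm:main} does separate them. The group $\{\pm\id\}$ is a translation system on $A$. Conversely, if $g(a)bc=h(abc)$ for all $a,b,c$, then $h=g$ and $g(b)=g(1)b$. Thus $\cZ(A)=\{\pm\id\}$. The coefficient groups of $t$ and $u$ are $\mathbb Z/2$, the coefficient group of $f$ is zero, and $\partial C^1=0$. A nontrivial twist of $t$ destroys idempotence, so the twists in $\cU$ are exactly $A$ and $B$. Therefore $H^2_{\cU}(Q,A,\cZ(A))\cong\mathbb Z/2$, and its two classes are represented by $A$ and $B$.
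\end{example}

\end{document}
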